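\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rsup}{r_{\mathrm{sup}}}

\begin{document}

\title{A short construction of non-computable Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Yampolsky characterized the conformal radii of quadratic Siegel
disks with computable rotation numbers, and deduced that $z^2+c$ can have a
non-computable Julia set for a computable $c$. We give a short proof of their
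theorem which uses only classical function theory, and no arithmetic of
rotation numbers. We also shorten their proof that filled Julia sets are
computable.
\end{abstract}
\maketitle

\tableofcontents

\section{Foreword}

A program which prints the digits of $c$ need not enable anyone to draw the
Julia set of $z^2+c$. After finding the first non-computable Julia sets in
\cite{BY1}, Braverman and Yampolsky established this in \cite{BY3} (see also
\cite{BY2,BY4}). Write $r(\theta)$ for the conformal radius of the Siegel disk
of $e^{2\pi i\theta}z+z^2$, and $\rsup$ for its supremum. Their main theorem
\cite[Theorem 6.6 and Corollary 6.7]{BY3} reads:

\medskip
\noindent
{\it The values in $(0,\rsup)$ which $r$ takes at computable angles are exactly
the right-computable ones. Consequently, $J(z^2+c)$ is non-computable for some
computable $c$.}

\medskip
\noindent
The original proof builds the continued fraction of $\theta$ term by term. It
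needs perturbation estimates for the Brjuno function $\Phi$, and two deep
results. One is the theorem of Buff and Ch\'eritat \cite{BC} that $\Phi+\log r$
extends continuously to $\RR$. The other is the description of bounded type
Siegel disks by {\it a priori} bounds and quasiconformal surgery. Shevchenko and
Yampolsky \cite{SY} have recently isolated and generalized the part of the
argument which concerns $\Phi$. We know of no earlier proof of the theorem
itself which avoids \cite{BC}.

Our proof uses none of these tools. It rests on the following observation:

\medskip
\noindent
{\it The maximum of $r$ over an interval with rational endpoints is computable
from the endpoints.}

\medskip
\noindent
The angle $\theta$ is then obtained from nested intervals whose maxima decrease
to the prescribed value.

The analysis behind this is not new. Yoccoz \cite{Yoc} showed that $r$ is the
radial limit of the modulus of a bounded holomorphic function in the unit disk;
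related elementary arguments are in Buff and Petersen \cite{BP}. Avila
\cite{Av}, simplifying a construction of Buff and Ch\'eritat (see \cite{ABC}),
prescribed $r(\theta)$ by means of semicontinuity and an intermediate value
property. Geyer \cite{Ge} derived that property from Yoccoz's function. His note
is the closest in method to ours, and our nested intervals are an effective
version of those in \cite{Av,Ge}. These works do not consider computability.
What we add is that Yoccoz's function supplies finite certificates for lower
bounds on the maximum of $r$, and that this is enough to run the construction on
a computer.

Terminology is fixed in \S\ref{sec:comp}. In \S\ref{sec:dyn} we prove in full
the results of Yoccoz and Geyer that we need. The maximum of $r$ is computed in
\S\ref{sec:max}, and the main theorem follows in \S\ref{sec:neg}. The
independent \S\ref{sec:filled} gives a short proof of the other principal result
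of \cite{BY3}:

\medskip
\noindent
{\it Every polynomial has a computable filled Julia set.}

\medskip
\noindent
We close in \S\ref{sec:int} by comparing the two constructions.

\section{Background on computability}
\label{sec:comp}

We use the standard notions of computable analysis \cite{Wei}, as does
\cite{BY3}.

\begin{defn}
A real number is {\it computable} if an algorithm, on input $n$, outputs a
rational within $2^{-n}$ of it. It is {\it right-computable} (respectively,
{\it left-computable}) if it is the limit of a non-increasing (respectively,
non-decreasing) computable sequence of rationals. A compact set $K\subset\CC$ is
{\it computable} if an algorithm, on input $n$, outputs a finite union of closed
dyadic disks within Hausdorff distance $2^{-n}$ of $K$.
\end{defn}

A complex number is computable if its real and imaginary parts are. An algorithm
{\it with an oracle for $x$} may ask for rational approximations of $x$ of any
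accuracy. An oracle for a computable number adds no power.

A number which is both left- and right-computable is computable. If
$H\subset\{1,2,\ldots\}$ is recursively enumerable but not recursive (for
instance, the halting set), then
\begin{equation}
\label{eq:specker}
\rho_*=\frac14\Big(1-\sum_{k\in H}4^{-k}\Big)\in(0,1/4)
\end{equation}
is right-computable. It is not computable, since its approximations would decide
membership in $H$.

A condition is {\it semi-decidable} if some algorithm halts exactly when it
holds. Strict inequalities between computable quantities are semi-decidable. If
a property of finite objects, such as rational intervals, is semi-decidable,
then by testing all objects in parallel we find one with the property whenever
one exists. We call this a {\it search}.

We use two routine numerical facts. The extrema and integrals of an explicit
Lipschitz function on a finite product of closed intervals and disks can be
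computed on a fine grid. The roots of a polynomial of known degree can be
computed from its coefficients.

\section{Siegel disks of quadratic polynomials}
\label{sec:dyn}

\subsection{Basic facts}
We write $B(x,s)$ for an open disk, and $\DD=B(0,1)$. The filled Julia set
$K(p)$ of a polynomial $p$ of degree at least $2$ consists of the points with
bounded orbits, and the Julia set is $J(p)=\partial K(p)$. The textbook facts
recalled here can be found in \cite{Mil}.

Let $P_\theta(z)=e^{2\pi i\theta}z+z^2$ and $J_\theta=J(P_\theta)$. Suppose that
$P_\theta$ is holomorphically conjugate to its linear part near $0$. Then
$\theta$ is irrational, because no iterate of $P_\theta$ is the identity. The
component $\Delta_\theta$ of $\CC\setminus J_\theta$ containing $0$ is the
{\it Siegel disk}. Its {\it conformal radius} is the number $r(\theta)$ for which
there is a conformal isomorphism $B(0,r(\theta))\to\Delta_\theta$ of the form
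$w+O(w^2)$. This isomorphism conjugates the rotation to $P_\theta$. For all
other angles, and in particular for rational ones, $r(\theta)=0$.

It is convenient to work with the family
$$Q_\lambda(z)=\lambda z(1-z),\qquad 0<|\lambda|\le1.$$
For $\lambda=e^{2\pi i\theta}$ the rotation $z\mapsto-\lambda z$ conjugates
$Q_\lambda$ to $P_\theta$, so the conformal radii agree. For $|\lambda|<1$,
Koenigs' theorem says that $\varphi_\lambda=\lim\lambda^{-n}Q_\lambda^n$ exists
locally uniformly in the basin of attraction of $0$, and satisfies
$\varphi_\lambda(z)=z+O(z^2)$ and
$\varphi_\lambda\circ Q_\lambda=\lambda\varphi_\lambda$.

\begin{defn}
A {\it linearizer} of $Q_\lambda$ is a holomorphic function $h(w)=w+O(w^2)$ on a
disk $B(0,s)$ such that
\begin{equation}
\label{eq:lin}
h(\lambda w)=Q_\lambda(h(w)).
\end{equation}
Let $R(\lambda)$ be the supremum of the possible radii $s$, or $0$ if there is no
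linearizer.
\end{defn}

By \eqref{eq:lin} each point $h(w)$ has a bounded orbit. Points with
$|z|>1+1/|\lambda|$ escape to infinity, so
\begin{equation}
\label{eq:bound}
|h|\le1+1/|\lambda|,\quad\text{and by Cauchy's estimate,}\quad
R(\lambda)\le1+1/|\lambda|.
\end{equation}

\begin{lem}
\label{lem:usc}
The function $R$ is upper semicontinuous, and
$R(e^{2\pi i\theta})=r(\theta)$. In particular, $r$ is upper semicontinuous and
$r\le2$.
\end{lem}

\begin{proof}
Let $\lambda_k\to\lambda\ne0$ and $R(\lambda_k)>s>0$. By \eqref{eq:bound} and
Montel's theorem, a subsequence of the corresponding linearizers converges on
$B(0,s)$ to a linearizer of $Q_\lambda$. Hence $R(\lambda)\ge s$.

Let $\lambda=e^{2\pi i\theta}$. The image of a linearizer is a connected open
subset of $K(Q_\lambda)$ containing $0$, so it lies in the Siegel disk. The
Schwarz Lemma gives $R(\lambda)\le r(\theta)$. Conversely, the uniformization of
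the Siegel disk is a linearizer.
\end{proof}

\subsection{Yoccoz's function}
The next two lemmas are due to Yoccoz \cite{Yoc}.

\begin{lem}
\label{lem:u}
The polynomials defined by $u_0=1/2$ and $u_{n+1}=u_n-\lambda^nu_n^2$ converge
in $\DD$ to a holomorphic function $u$, and
\begin{equation}
\label{eq:rate}
|u(\lambda)|\le2,\qquad
|u(\lambda)-u_n(\lambda)|\le\frac{4|\lambda|^n}{1-|\lambda|}.
\end{equation}
Moreover, $u(0)=1/4$, and $|u(\lambda)|=R(\lambda)>0$ for $0<|\lambda|<1$.
\end{lem}

\begin{proof}
Fix $0<|\lambda|<1$ and put $R=R(\lambda)$. The local inverse of
$\varphi_\lambda$ is a linearizer, so $R>0$. Every linearizer takes values in the
basin of $0$ and satisfies
$\varphi_\lambda(h(w))=\lim\lambda^{-n}h(\lambda^nw)=w$. Thus all of them are
restrictions of one injective function $h$ on $B(0,R)$. Rewrite \eqref{eq:lin} as
$$(1-2h(w))^2=1-4h(\lambda w)/\lambda.$$
The right-hand side is holomorphic in the larger disk $B(0,R/|\lambda|)$, and
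its zeros are simple. It has none in $B(0,R)$, where it is a square. It must
have a zero $w_0$ with $|w_0|=R$, since otherwise its square root, and hence
$h$, would extend to a disk of radius greater than $R$. Then
$h(\lambda w_0)=\lambda/4=Q_\lambda(1/2)$. So $1/2$ lies in the basin of $0$, and
$\varphi_\lambda(1/2)=w_0$.

By induction $u_n(\lambda)=\lambda^{-n}Q_\lambda^n(1/2)$, and therefore
$u_n(\lambda)\to w_0$. As the orbit of $1/2$ is bounded,
$|u_n(\lambda)|\le|\lambda|^{-n}(1+1/|\lambda|)$. Letting $|\lambda|\to1$ and
using the Maximum Principle, we get $|u_n|\le2$ in $\DD$. Hence
$|u_{n+1}-u_n|\le4|\lambda|^n$, which gives \eqref{eq:rate}. Finally,
$u_n(0)=1/4$ for $n\ge1$.
\end{proof}

\begin{lem}
\label{lem:radial}
For every $\theta\in\RR$ we have $|u(te^{2\pi i\theta})|\to r(\theta)$ as
$t\nearrow1$.
\end{lem}

\begin{proof}
As in Yoccoz's argument, we average over the rotation. Put
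$\lambda=e^{2\pi i\theta}$ and $\mu=(1-\eps)\lambda$. By Lemmas \ref{lem:usc} and
\ref{lem:u}, it suffices to show that if $0<s'<s<r(\theta)$, then $R(\mu)\ge s'$
for all small $\eps>0$. Note that $\theta$ is then irrational.

Let $h$ be the univalent linearizer of $Q_\lambda$ on $B(0,r(\theta))$. The
function $v(w)=h(w)/(wh'(w))$ is holomorphic there, and $v(0)=1$. Averaging its
Taylor series term by term shows that $\frac1N\sum_{j=1}^Nv(\lambda^jw)\to1$
uniformly for $|w|\le s$. Fix $N$ such that
$$\operatorname{Re}\sum_{j=1}^Nv(\lambda^jw)\ge2\qquad\text{for }|w|\le s.$$
Since $Q_\mu=(1-\eps)Q_\lambda$, in the coordinate $w$ the map $Q_\mu$ becomes the
injective map
$$g_\eps(w)=h^{-1}\big((1-\eps)h(\lambda w)\big)
=\lambda w\big(1-\eps v(\lambda w)+O(\eps^2)\big).$$
On each compact subset of $B(0,r(\theta))$ it is defined for small $\eps$, and
the expansion is uniform. Composing $N$ times,
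$$g_\eps^N(w)=\lambda^Nw\Big(1-\eps\sum_{j=1}^Nv(\lambda^jw)+O(\eps^2)\Big)
\qquad\text{uniformly for }|w|\le s.$$
Thus $|g_\eps^N(w)|\le(1-\eps)|w|$ on $B(0,s)$ for small $\eps>0$. It follows
that $h(B(0,s))$ lies in the basin of $0$ for $Q_\mu$. By Hurwitz's theorem,
$$\chi_\eps=\varphi_\mu\circ h=\lim_{k\to\infty}\mu^{-kN}\,h\circ g_\eps^{kN}$$
is univalent on $B(0,s)$. It satisfies $\chi_\eps(w)=w+O(w^2)$ and
$\chi_\eps\circ g_\eps^N=\mu^N\chi_\eps$.

Univalent functions with this normalization form a compact family. Any limit of
$\chi_\eps$ as $\eps\to0$ commutes with the irrational rotation
$w\mapsto\lambda^Nw$, and comparing Taylor coefficients shows that it is the
identity. So $\chi_\eps\to\mathrm{id}$ locally uniformly, and by Rouch\'e's
theorem the image of $\chi_\eps$ contains $B(0,s')$ for small $\eps$. The
function $h\circ\chi_\eps^{-1}$ on $B(0,s')$ inverts $\varphi_\mu$ near $0$, and
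hence is a linearizer of $Q_\mu$.
\end{proof}

\subsection{Intermediate values of the conformal radius}
For $\lambda\in\DD$ consider the Poisson probability measure on $\RR/\ZZ$,
$$d\omega_\lambda(\theta)=
\frac{1-|\lambda|^2}{|e^{2\pi i\theta}-\lambda|^2}\,d\theta.$$
For $\lambda=te^{2\pi ix}$ it is symmetric about $x$, and it concentrates at $x$
as $t\nearrow1$. Since $\log|u|$ is harmonic,
$\log|u(t\lambda)|=\int\log|u(te^{2\pi i\theta})|\,d\omega_\lambda(\theta)$ for
$0<t<1$. The integrand is at most $\log2$, so Fatou's Lemma and
Lemma~\ref{lem:radial} give
\begin{equation}
\label{eq:poisson}
\log|u(\lambda)|\le\int\log r\,d\omega_\lambda.
\end{equation}
Taking $\lambda=0$, we see that $r>0$ almost everywhere and that $\rsup\ge1/4$.

\begin{defn}
A {\it rational interval} is an interval $I=[a,b]$ with $a,b\in\QQ$ and
$0<b-a\le1$. We set $m(I)=\max_{\theta\in I}r(\theta)$.
\end{defn}

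This number is positive. Upper semicontinuity shows that the maximum is attained,
and that
\begin{equation}
\label{eq:shrink}
m(I_n)\to r(\theta)\quad\text{whenever }\theta\in I_n\text{ and }|I_n|\to0.
\end{equation}
The following property was noted by Avila \cite{Av}; the proof is Geyer's
\cite{Ge}.

\begin{lem}
\label{lem:ivp}
If $I$ is a rational interval and $0<\sigma<m(I)$, then $r(x)=\sigma$ for some
$x\in I$.
\end{lem}

\begin{proof}
Let $x$ be the least point of the non-empty compact set
$\{\theta\in I:r(\theta)\ge\sigma\}$. It is irrational, hence interior to $I$.
Given $\eta>r(x)$, choose a small $\delta>0$ such that $r<\sigma$ on
$[x-\delta,x)$ and $r<\eta$ on $[x,x+\delta]$. Apply \eqref{eq:poisson} at
$\lambda=te^{2\pi ix}$ and let $t\nearrow1$. The measure of each of the two
intervals tends to $1/2$, and $r\le2$ elsewhere. By Lemma~\ref{lem:radial},
$$\log r(x)\le\tfrac12\log\sigma+\tfrac12\log\eta.$$
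Letting $\eta\searrow r(x)$ gives $r(x)\le\sigma$.
\end{proof}

\section{Positive results}

\subsection{Computing the maximum of the conformal radius}
\label{sec:max}

\begin{prop}
\label{prop:max}
There is an algorithm which, given a rational interval $I$ and $n$, outputs
$m(I)$ with an error less than $2^{-n}$.
\end{prop}

\begin{proof}
We show that for rational $s>0$ both $m(I)>s$ and $m(I)<s$ are semi-decidable,
uniformly in $I$ and $s$. A search then finds positive rationals $s<m(I)<s'$ with
$s'-s<2^{-n}$.

\medskip
\noindent
{\bf Lower bounds.} We claim that $m(I)>s$ if and only if there is
$\lambda\in\DD\cap\QQ[i]$ with
\begin{equation}
\label{eq:cert}
\log|u(\lambda)|>\omega_\lambda(I)\log s+(1-\omega_\lambda(I))\log2.
\end{equation}
If $m(I)\le s$, then \eqref{eq:poisson} rules this out. If $m(I)>s$, take
$\theta\in I$ with $r(\theta)>s$. It is irrational, hence interior to $I$. For
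$\lambda=te^{2\pi i\theta}$ and $t\nearrow1$, the two sides of \eqref{eq:cert}
tend to $\log r(\theta)$ and $\log s$. So \eqref{eq:cert} holds on a non-empty
open subset of $\DD$, and the claim follows.

The left-hand side of \eqref{eq:cert} is computable by \eqref{eq:rate}, and
$\omega_\lambda(I)$ is an explicit integral. We can therefore search for
$\lambda$.

\medskip
\noindent
{\bf Upper bounds.} For $\lambda=e^{2\pi i\theta}$ and
$h(w)=\sum_{k\ge1}b_kw^k$ with $b_1=1$, equation \eqref{eq:lin} says that
$$E_k:=(1-e^{2\pi i(k-1)\theta})\,b_k-\sum_{j=1}^{k-1}b_jb_{k-j}=0
\qquad\text{for all }k\ge2.$$
We have $m(I)\ge s$ if and only if this system has a solution in the compact
product space
$$\theta\in I,\qquad|b_k|\le2s^{-k}\quad(k\ge2).$$
Indeed, a solution defines a linearizer on $B(0,s)$. Conversely, if
$r(\theta)\ge s$ there is a linearizer on $B(0,s)$, and its coefficients obey
these bounds by \eqref{eq:bound} and Cauchy's estimates.

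By compactness, $m(I)<s$ if and only if for some $N$ the minimum of
$|E_2|+\cdots+|E_N|$ on this space is positive. That minimum involves only
$\theta,b_2,\ldots,b_N$, so it is computable, and we can search for $N$.
\end{proof}

\subsection{Computing filled Julia sets}
\label{sec:filled}
This subsection is not used in the rest of the paper. The statement below
contains \cite[Theorems 5.1 and 5.2]{BY3}.

\begin{thm}
\label{thm:filled}
The filled Julia set $K=K(p)$ of a polynomial $p$ of degree $d\ge2$ is computable
by an algorithm with an oracle for the coefficients of $p$. A single algorithm
serves all polynomials of degree $d$ without parabolic cycles.
\end{thm}

We need the following standard facts \cite{Mil}.
\begin{itemize}
\item The Green function $G=\lim d^{-k}\log|p^k|$ is positive and harmonic on
$\CC\setminus K$, and $G\circ p=d\cdot G$.
\item Periodic points are dense in $J(p)$.
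\item (Fatou, Sullivan.) An orbit in the interior of $K$ either lands in a
periodic Siegel disk, or lies in the basin of an attracting or a parabolic cycle.
There are finitely many parabolic cycles.
\item (Leau, Fatou.) A parabolic periodic point $\zeta$ has finitely many
attracting directions. Each bisects a small open sector in $K$ with vertex
$\zeta$. Every orbit in the basin of the cycle has a subsequence which tends to
$\zeta$, without hitting it, tangentially to one of these directions.
\end{itemize}

As in \cite{BY3}, we detect the basins by a trap. In each of the above sectors fix
an open triangle with vertices $\zeta,\zeta+\alpha,\zeta+\beta$, where
$\alpha,\beta\in\QQ[i]$, such that the attracting direction points strictly into
it. Let $T$ be the union of these triangles and of all open rational disks $D$
such that $p^k(\overline D)\subset D$ for some $k\ge1$. Then $T\subset K$, and
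every bounded orbit in an attracting or a parabolic basin enters $T$.

Membership in $T$ is semi-decidable with an oracle for $p$. The disks are found
by a search. Each triangle is specified by finite data built into the algorithm:
$\alpha$, $\beta$, the period $k$ of $\zeta$, and a rational disk isolating
$\zeta$ among the roots of $p^k(z)-z$. Without parabolic cycles no such data are
needed.

The new point is that one more test handles both the Julia set and the Siegel
disks.

\begin{lem}
\label{lem:harnack}
Let $B=B(x,2\delta)$, and consider the condition
\begin{equation}
\label{eq:test}
p^k(x)\in T\text{ for some }k,\quad\text{or}\quad
p^k(B)\cap p^l(B)\ne\emptyset\text{ for some }k>l\ge0.
\end{equation}
It holds if $\dist(x,K)<2\delta$, and fails if $\dist(x,K)\ge12\delta$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:filled}, assuming Lemma \ref{lem:harnack}]
Condition \eqref{eq:test} is semi-decidable. Indeed, the open sets $p^k(B)$ and
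$p^l(B)$ meet if and only if, for some $w\in\QQ[i]$, both $p^k-w$ and $p^l-w$
have a root in $B$.

Compute an integer $L\ge1$ such that $|p(z)|\ge2|z|$ for $|z|\ge L$. By
compactness, $\dist(x,K)>\delta$ if and only if
$\min_{|z-x|\le\delta}|p^k(z)|>L$ for some $k$. So this condition is
semi-decidable as well.

Let $\delta=2^{-n-4}$. For each $x\in\delta\ZZ[i]$ with $|x|\le L+1$ run the two
tests in parallel. By the lemma at least one halts. Keep $x$ if the test for
\eqref{eq:test} halts first. Every point kept is within $12\delta$ of $K$, and
every grid point within $\delta$ of $K$ is kept. Hence the union of the closed
disks of radius $\delta$ around the points kept is within Hausdorff distance
$13\delta<2^{-n}$ of $K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:harnack}]
Suppose $B$ meets $K$. If it meets $J(p)$, it contains a periodic point, and
\eqref{eq:test} holds. Otherwise $B$ lies in the interior of $K$. Then either the
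orbit of $x$ enters $T$, or some $p^l(x)$ lies in a periodic Siegel disk. In the
latter case $p^l(x)$ is recurrent, so its orbit returns to the open set $p^l(B)$.

Now suppose $B(x,12\delta)$ misses $K$. For $y,y'\in B$, Harnack's inequality
gives $G(y')/G(y)\le(7/5)^2<2$. An equality $p^k(y)=p^l(y')$ with $k>l$ would give
$G(y')/G(y)=d^{k-l}\ge2$, so there is none. Also, the orbit of $x$ avoids
$T\subset K$.
\end{proof}

\section{Computable angles and negative results}
\label{sec:neg}

\subsection{From the Julia set to the conformal radius}

\begin{lem}
\label{lem:left}
If $r(\theta)>0$ and $J_\theta$ is computable, then $r(\theta)$ is
left-computable.
\end{lem}

\begin{proof}
Consider the polynomials $f$ with coefficients in $\QQ[i]$ such that $f(0)=0$ and
$f(\overline\DD)\cap J_\theta=\emptyset$. They can be enumerated, since the
distance between $f(\overline\DD)$ and $J_\theta$ is computable. By connectedness
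each of them maps $\DD$ into $\Delta_\theta$, so $|f'(0)|\le r(\theta)$ by the
Schwarz Lemma. On the other hand, let $h:B(0,r(\theta))\to\Delta_\theta$ be the
uniformization and $0<s<r(\theta)$. Then $w\mapsto h(sw)$ is a uniform limit on
$\overline\DD$ of such polynomials. Hence $r(\theta)=\sup_f|f'(0)|$, which is
left-computable.
\end{proof}

\subsection{Prescribing the conformal radius}

\begin{thm}[Braverman--Yampolsky]
\label{thm:main}
A number $\rho\in(0,\rsup)$ equals $r(\theta)$ for some computable $\theta$ if
and only if it is right-computable.
\end{thm}

\begin{cor}[Braverman--Yampolsky]
\label{cor:main}
For some computable $c\in\CC$, no algorithm computes $J(z^2+c)$, even with an
oracle for $c$.
\end{cor}

\begin{proof}
Since $\rsup\ge1/4$, the theorem applies to the number $\rho_*$ of
\eqref{eq:specker}. It gives a computable $\theta$ with $r(\theta)=\rho_*$. As
$\rho_*$ is not left-computable, $J_\theta$ is not computable, by
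Lemma~\ref{lem:left}. The numbers $\lambda=e^{2\pi i\theta}$ and
$c=\lambda/2-\lambda^2/4$ are computable, and $z\mapsto z+\lambda/2$ conjugates
$P_\theta$ to $z^2+c$. So $J(z^2+c)=J_\theta+\lambda/2$ is not computable, and an
oracle for the computable number $c$ does not help.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, ``only if'']
Let $\theta$ be computable. Compute rational intervals $I_n\ni\theta$ with
$|I_n|\to0$. Using Proposition~\ref{prop:max}, compute rationals $s_n$ with
$m(I_n)\le s_n\le m(I_n)+2^{-n}$. Then $s_n\ge r(\theta)$, and $s_n\to r(\theta)$
by \eqref{eq:shrink}. So $\min(s_1,\ldots,s_n)$ is a computable non-increasing
sequence with limit $r(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, ``if'']
Let $\rho_n\searrow\rho$ be a computable sequence of rationals. Adding $2^{-n}$
to its $n$-th term and dropping finitely many terms, we may assume that
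$\rsup>\rho_0>\rho_1>\cdots$.

The algorithm starts with $I_0=[0,1]$, for which $m(I_0)=\rsup>\rho_0$. Given a
rational interval $I_n$ with $m(I_n)>\rho_n$, it searches for a rational interval
$I_{n+1}$ such that
\begin{equation}
\label{eq:step}
I_{n+1}\subset I_n,\qquad|I_{n+1}|\le2^{-n-1},\qquad
\rho_{n+1}<m(I_{n+1})<\rho_n.
\end{equation}
These conditions are semi-decidable by Proposition~\ref{prop:max}.

\medskip
\noindent
{\bf Termination.} By Lemma~\ref{lem:ivp} there is $x\in I_n$ with
$r(x)=(\rho_n+\rho_{n+1})/2$. By \eqref{eq:shrink}, every sufficiently short
rational subinterval of $I_n$ containing $x$ satisfies \eqref{eq:step}. So each
search succeeds.

\medskip
\noindent
{\bf Correctness.} The intervals $I_n$ have a single common point $\theta$. It is
computable, since the midpoint of $I_n$ is within $2^{-n}$ of it. By
\eqref{eq:shrink} and \eqref{eq:step}, $r(\theta)=\lim m(I_n)=\rho$.
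\end{proof}

\section{Interpretation of the proof}
\label{sec:int}

\subsection{Where did the arithmetic go?}
The construction of \cite{BY3} approximates $\theta$ by individual angles, and
this creates three tasks. First, $r$ must be computed at those angles, which is
done by surgery and {\it a priori} bounds. Second, $r$ must be lowered by a
controlled amount. Third, it must not drop further in the limit. The last two
tasks are handled by estimates for $\Phi$, transferred to $r$ by \cite{BC}.

With intervals in place of angles, the first task becomes
Proposition~\ref{prop:max}. Inequality \eqref{eq:cert} certifies that $I$
contains an angle with a large Siegel disk without naming that angle, so no
class of good rotation numbers is required. The second task becomes
Lemma~\ref{lem:ivp}, which need not be effective, because it serves only to show
that a search ends. The third is upper semicontinuity. There is no conflict
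between the computability of $m$ and the non-computability of $r(\theta)$: the
convergence in \eqref{eq:shrink} need not have a computable rate.

\subsection{How fast is the algorithm?}
Like the proof of \cite[Theorem 6.6]{BY3}, ours uses unbounded searches and gives
no bound on the time needed to compute $\theta$. In \cite[\S7]{BY3} the angle is
made computable in polynomial time, under the additional hypothesis that
$\Phi+\log r$ has a computable modulus of continuity. We do not treat that
conditional refinement, or the question of Shub answered in the same section.

\end{document}
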